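\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Conf}{\mathcal{C}}
\newcommand{\Ls}{\mathbf{L}}
\newcommand{\Rs}{\mathbf{R}}
\newcommand{\sL}{\mathsf{l}}
\newcommand{\sR}{\mathsf{r}}
\newcommand{\sE}{\mathsf{e}}
\newcommand{\sP}{\mathsf{p}}
\newcommand{\sN}{\mathsf{n}}
\newcommand{\yes}{\mathsf{y}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\hole}{\square}
\newcommand{\rt}{\mathit{root}}
\newcommand{\up}{{\uparrow}}
\newcommand{\view}[3]{\langle\, #1 \mid #2 \mid #3 \,\rangle}

\title{Determinacy Is Undecidable for Binary Conjunctive Views}
\author{Claude}
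\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is undecidable whether a set of conjunctive views with two free variables determines a conjunctive query. Since the problem is known to be decidable for views with one free variable, this identifies the arity at which it becomes undecidable. The result holds for both finite and unrestricted databases, over a single binary relation and without constants. Moreover, the body of every view is an oriented path, and the query is an oriented path whose endpoints are its free variables. In the other direction, we show that the problem is decidable in polynomial time if the free variables of the views are endpoints as well. The reduction records the tape of a machine in the points at which a path passes from one of two databases to the other.
\end{abstract}

\section{Introduction}

A basic question about a collection of database views is what can be computed from them. A set of views \emph{determines} a query if any two databases that agree on the views also agree on the query~\cite{SV05,NSV10}. The notion underlies both the answering of queries from stored results and the analysis of what published views disclose. Its central case is that of conjunctive queries (CQs) under set semantics. Gogacz and Marcinkowski proved that this case is undecidable, first for unrestricted databases~\cite{GM15} and then for finite ones~\cite{GM16}; see~\cite{Mar20} for an overview. Their reductions use views with more than two free variables. On the other hand, Nash, Segoufin, and Vianu~\cite{NSV10} proved decidability for views with one free variable.

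In this paper, we consider the case in between, that of \emph{binary} conjunctive views. It is the natural case for graph databases, where a view defines a new edge relation, and to the best of our knowledge it has remained open. Afrati~\cite{Afr11} proved decidability when the views and the query are directed paths with free endpoints, and Pasail\u{a}~\cite{Pas11} extended this to connected binary queries over such views. G{\l}uch, Marcinkowski, and Ostropolski-Nalewaja~\cite{GMO19} obtained undecidability for finite \emph{unions} of directed paths, but these are not conjunctive queries. Several meanings of ``path query'' are in use, so we fix ours now.
\begin{description}
\item[Path query:] A CQ whose body is an oriented path and whose free variables are the two endpoints. Edges may point in either direction. If all point the same way, the query is \emph{directed}.
\item[Path view:] A CQ whose body is an oriented path and whose free variables are any two distinct vertices of that path.
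\item[Plain view:] A path view whose free variables are the endpoints, i.e.\ a path query used as a view.
\end{description}

We show that it is undecidable whether a set of path views determines a path query, even over a single binary relation (Theorem~\ref{thm:main}). In particular, determinacy is undecidable for binary acyclic conjunctive views. We also show that Afrati's criterion extends to all plain views and path queries, which gives a polynomial-time algorithm (Theorem~\ref{thm:plain}). The boundary is therefore crossed just by letting the body of a view continue past its free variables.

Following~\cite{GM15}, we regard two databases as one database with green and red edges. If a view holds in one color, then its body can be redrawn in the other color, and the two copies need only share the free variables. The reductions in~\cite{GM15,GM16} store information in the colors of atoms, and use several shared variables to change it in several places at once. A binary view offers less. Redrawing a segment of a path creates or removes a change of color at its two ends and nowhere else. For plain views, this makes determinacy a connectivity problem.

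Our proof uses the parts of a view that lie outside its free variables to inspect the surroundings of the segment. We cut a long path into \emph{zones} and let the position of a color change within a zone encode a tape symbol. The head of the machine is a zone with no color change, and a step moves a color change into that zone from a neighboring one. A view can check that there are no color changes outside some prescribed points. This alone is not enough, since the unvisited part of the tape has a single color and passes every such check. We therefore add \emph{guarded} rules, which check that a color change is present, and apply one each time the tape grows. To show that the views force nothing else, we build a finite counterexample from the prefixes and suffixes of the machine's configurations.

The remaining sections proceed in this order. Section~\ref{sec:prelim} defines path views and shows how to eliminate edge labels. Section~\ref{sec:sweep} presents the machines that we simulate. In Section~\ref{sec:accept} we construct the views and derive determinacy from an accepting run, and in Section~\ref{sec:reject} we derive a finite counterexample from a rejecting run. Section~\ref{sec:plain} treats plain views, and Section~\ref{sec:conclusion} lists some remaining questions. The table below places our results among the earlier ones.

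\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Views & Query & Determinacy & Reference\\
\hline
CQs with one free variable & CQ & decidable & \cite{NSV10}\\
directed path queries & directed path query & decidable & \cite{Afr11}\\
directed path queries & connected binary CQ & decidable & \cite{Pas11}\\
plain views & path query & polynomial time & Thm.~\ref{thm:plain}\\
\hline
path views & path query & undecidable & Thm.~\ref{thm:main}\\
CQs & CQ & undecidable & \cite{GM15,GM16}\\
\hline
\end{tabular}
\end{center}

\section{Views and Determinacy on Graph Databases}\label{sec:prelim}

A \emph{signature} $\Sigma$ is a finite set of binary relation symbols, called \emph{letters}. A \emph{database} interprets each letter as a binary relation on its domain, and we call the pairs in these relations \emph{edges}. For a word $\sigma$ over $\Sigma\cup\{s^-: s\in\Sigma\}$, a \emph{$\sigma$-walk} follows an $s$-edge forward for each $s$ in $\sigma$ and backward for each $s^-$. Vertices may repeat. We write $\sigma(x,y)$ if there is a $\sigma$-walk from $x$ to $y$, and $\sigma^-$ for the word obtained by reversing $\sigma$ and inverting its letters. The empty word is $\varepsilon$.

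\subsection{Path Views}

\begin{definition}[Path View]
For words $\lambda,\sigma,\rho$ with $\sigma\neq\varepsilon$, the \emph{path view} $\view{\lambda}{\sigma}{\rho}$ is the CQ with free variables $x,y$ given by
\[
\exists x'\,\exists y'\;\bigl(\lambda(x',x)\wedge\sigma(x,y)\wedge\rho(y,y')\bigr).
\]
We call $\lambda$, $\sigma$, and $\rho$ its \emph{left}, \emph{middle}, and \emph{right} words. If $\lambda=\rho=\varepsilon$, we identify the view with $\sigma$ and call it a \emph{plain view} or a \emph{path query}.
\end{definition}

\begin{definition}[Determinacy]
A \emph{colored database} is a pair of databases, called \emph{green} and \emph{red}, on a common domain. It \emph{respects} a query if the query has the same answers in both colors. A finite set $\V$ of views \emph{determines} $Q$ if every colored database that respects all members of $\V$ respects $Q$. A colored database for which this fails is a \emph{counterexample}. If there is no finite counterexample, then $\V$ \emph{finitely determines} $Q$.
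\end{definition}

Requiring a common domain is no restriction, since isolated elements do not affect the answers. We call a walk \emph{monochrome} if all its edges are taken in the same color.

\begin{example}\label{ex:zigzag}
The views $ab$, $b$, and $bc$ determine $abc$, by the following familiar argument (cf.~\cite{NSV10,Afr11}). Let $x,u,v,y$ be a green $abc$-walk. The view $ab$ gives a red $ab$-walk $x,u',v$. The view $b$ gives a green $b$-edge from $u'$ to $v$, so $bc(u',y)$ holds in green. It therefore holds in red, and so does $abc(x,y)$.
\end{example}

\subsection{Eliminating Edge Labels}

It will be convenient to work with many letters and with some built-in implications between them. We show here that both can be simulated over one binary relation.

\begin{definition}[Ordered Signature]
An \emph{ordered signature} is a signature whose letters are divided into \emph{strong} and \emph{weak} ones, together with a strong letter $\omega$, a set $\Lambda$ of strong letters other than $\omega$, and for each weak letter a strong letter other than $\omega$, called its \emph{base}. A database is \emph{admissible} if
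\begin{itemize}
\item[(i)] $s(x,y)$ implies $s'(x,y)$ whenever $s$ is the base of $s'$, and
\item[(ii)] $\omega(x,y)$ implies $f(x,x)$ for all $f\in\Lambda$.
\end{itemize}
A colored database is admissible if both its colors are.
\end{definition}

The next proof uses the oriented paths of Bul\'in, Deli\'c, Jackson, and Niven~\cite{BDJN15}.

\begin{lemma}\label{lem:labels}
Given path views $\V$ and a path query $Q$ over an ordered signature, one can compute path views $\V^*$ and a path query $Q^*$ over a single letter $E$ such that $(\V^*,Q^*)$ has a (finite) counterexample iff $(\V,Q)$ has a (finite) admissible counterexample.
\end{lemma}

\begin{proof}
Enumerate $J:=\Sigma\times\{0,1\}$ as $j_1,\dots,j_k$. For $I\subseteq J$ put $P_I:=E\,X_1\cdots X_k\,E$, where $X_i=E$ if $j_i\in I$ and $X_i=EE^-E$ otherwise. We also regard $P_I$ as an oriented path, in which each edge rises by one level.

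There is a $P_I$-walk from the first to the last vertex of $P_{I'}$ iff $I\subseteq I'$. Indeed, if $I\subseteq I'$, we fold the surplus zigzags onto single edges. If $j_i\in I\setminus I'$, then $P_{I'}$ has three edges between levels $i$ and $i+1$, all of which must be traversed, whereas $P_I$ takes only one step between these levels.

For a letter $s$, let $\up s$ consist of $s$ and the weak letters with base $s$. Define
\[
A(s):=\up s\times\{0\}\ \ (s\ne\omega),\qquad
A(\omega):=\{(\omega,0)\}\cup\bigcup_{f\in\Lambda}\bigl(\up f\times\{0,1\}\bigr),\qquad
B(s):=\up s\times\{1\}.
\]
Let $s^*:=P_{A(s)}P_{B(s)}^{\,-}$, and obtain $\V^*$ and $Q^*$ by replacing each $s$ by $s^*$ and each $s^-$ by $(s^*)^-$.

Any directed graph $H$ yields a $\Sigma$-database $H^\circ$, in which $s$ is the relation defined by $s^*$. The answers to $V^*$ in $H$ are the answers to $V$ in $H^\circ$. Moreover, $H^\circ$ is admissible: if $s$ is the base of $s'$, then $A(s')\subseteq A(s)$ and $B(s')\subseteq B(s)$, and if $f\in\Lambda$, then $A(f),B(f)\subseteq A(\omega)$. Hence a counterexample for $(\V^*,Q^*)$ gives an admissible one for $(\V,Q)$ on the same domain.

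Conversely, let $D$ be admissible. Form $H$ by replacing each edge $t(u,v)$ of $D$ with a new vertex, called a top, and two new paths leading to it: $P_{A(t)}$ from $u$ and $P_{B(t)}$ from $v$. The elements of $D$ have level $0$, the tops have level $k+2$, and all other vertices lie strictly between. A $P_I$-walk rises by $k+2$ levels and its inner vertices lie strictly between its ends, so it traverses exactly one of the new paths.

Consider an $s^*$-walk from $x$ to $y$ through the top of $t(u,v)$. Since $(s,0)\notin B(t)$, we have $x=u$. Next, either $y=v$ and $B(s)\subseteq B(t)$, or $y=u$ and $B(s)\subseteq A(t)$. In the first case $s\in\up t$. In the second case $t=\omega$ and $s\in\up f$ for some $f\in\Lambda$. Either way, $s(x,y)$ holds in $D$ by admissibility. Every $s$-edge of $D$ clearly gives an $s^*$-walk, so $H^\circ$ is $D$ with isolated elements added. Applying this construction to both colors of an admissible counterexample completes the proof, since it preserves finiteness.
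\end{proof}

\section{Sweeping Systems}\label{sec:sweep}

In this section we turn a Turing machine into a string rewriting system of a form that binary views can simulate. Its head is a gap between two symbols, and each step carries one symbol across the gap.

\subsection{Triangle Systems}

\begin{definition}[Triangle System]
A \emph{triangle system} consists of a finite set $K$, an element $\acc\in K$, and a partial function $F\colon (K\cup\{\#\})\times(K\cup\{\$\})\to K$ that is undefined whenever an argument is $\acc$. Its \emph{entries} $x_{t,i}$, for $1\le i\le t$, are computed row by row and from left to right by
\[
x_{t,i}:=F(x_{t,i-1},\,x_{t-1,i}),\qquad\text{where } x_{t,0}:=\#\text{ and }x_{t-1,t}:=\$.
\]
Consider the first entry, if there is one, that is undefined or equal to $\acc$. The system \emph{rejects} if this entry is undefined, and \emph{accepts} if it equals $\acc$ and is the last entry of its row.
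\end{definition}

\begin{lemma}\label{lem:triangle}
No decidable set contains all accepting triangle systems and no rejecting one.
\end{lemma}

\begin{proof}
No decidable set separates the deterministic Turing machines that accept the blank tape from those that reject it~\cite{Rog67}. We may assume that a machine starts on cell $0$ in a non-halting state $q_0$, never moves to the right of cell $0$, and can halt only on cell $0$. Let $\Gamma$ consist of the tape symbols and the state--symbol pairs, let $B$ be the blank, and let $c_t(j)\in\Gamma$ be the content of cell $j$ at time $t$. There is a function $g$ with $c_{t+1}(j)=g(c_t(j-1),c_t(j),c_t(j+1))$ until the machine halts.

Put $K:=\Gamma^3\cup\{\acc\}$ and $F(\#,\$):=(B,B,(q_0,B))$. In all other cases, read $\#$ and $\$$ as $(B,B,B)$ and put
\[
F\bigl((\alpha_1,\alpha_2,\alpha_3),(\alpha_1',\alpha_2',\alpha_3')\bigr):=\bigl(\alpha_2,\ \alpha_3',\ g(\alpha_1,\alpha_2,\alpha_3')\bigr).
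\]
Finally, replace a value by $\acc$ if its third component contains the accepting state, and leave it undefined if that component contains the rejecting state. Only the cells $-t,\dots,0$ can be non-blank at time $t$. By induction, for $t\geq 1$ we therefore have
\[
x_{t+1,i}=\bigl(c_{t-1}(i-t-1),\ c_{t-1}(i-t),\ c_t(i-t-1)\bigr)
\]
until a halting state appears, which happens in the last entry of a row. So the system accepts if the machine accepts, and rejects if the machine rejects.
\end{proof}

\subsection{Configurations and Moves}

Fix a triangle system. We compute each row in a sweep to the right, extend the tape by one cell, and then sweep back. For a bit $i$ we write $\bar\imath:=1-i$. We use disjoint sets of \emph{left} and \emph{right symbols}, where $k$ ranges over $K$ and $i$ over $\{0,1\}$:
\[
\Ls:=\{\sL_k^i,\ \sE_k^i,\ \sN,\ \yes\},\qquad \Rs:=\{\sR_k^i,\ \sP_k^i,\ \$^i,\ \bot\}.
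\]
The symbols $\sL_k^i$ and $\sR_k^i$ hold entries, and $\$^i$ ends the tape. The symbols $\sE_k^i$, $\sN$, and $\sP_k^i$ occur while the tape is being extended, $\yes$ signals acceptance, and $\bot$ is never written. Let $\Ls_0$ consist of $\#$ and the symbols $\sL_k^i$, and let $\Rs_0$ consist of the symbols $\sR_k^i$ and $\$^i$. The superscript of a symbol is its \emph{bit}, and $\#$ counts as having both bits. We write $F(\sL_k^i,\cdot)$ for $F(k,\cdot)$.

\begin{definition}[Rules]
A \emph{rule} is a quadruple $(c,b,a,d)\in(\Ls\cup\{\#\})\times\Ls\times\Rs\times\Rs$, written as an arrow in one direction or the other between $c\,b\,\hole\,d$ and $c\,\hole\,a\,d$. We take the following rules, where $c\in\Ls_0$ and $d\in\Rs_0$, omitting those in which $F$ is undefined.
\[
\begin{array}{lll}
(1)& c\,\hole\,\sR_k^i\,d\ \to\ c\,\sL^i_{F(c,k)}\,\hole\,d & \text{if $c$ has bit $i$}\\[3pt]
(2)& \#\,\hole\,\sR_{\acc}^i\,d\ \to\ \#\,\yes\,\hole\,d\\[3pt]
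(3)& c\,\hole\,\$^i\,\bot\ \to\ c\,\sE^i_{F(c,\$)}\,\hole\,\bot & \text{if $c$ has bit $i$}\\[3pt]
(4)& \sE_k^i\,\sN\,\hole\,\bot\ \to\ \sE_k^i\,\hole\,\$^{\bar\imath}\,\bot & \text{and also }\ \#\,\sN\,\hole\,\bot\ \to\ \#\,\hole\,\$^0\,\bot\\[3pt]
(5)& c\,\sE_k^i\,\hole\,\$^{\bar\imath}\ \to\ c\,\hole\,\sP_k^i\,\$^{\bar\imath}\\[3pt]
(6)& c\,\hole\,\sP_k^i\,\$^{\bar\imath}\ \to\ c\,\sL_k^i\,\hole\,\$^{\bar\imath}\\[3pt]
(7)& c\,\sL_k^i\,\hole\,d\ \to\ c\,\hole\,\sR_{k'}^{\bar\imath}\,d & \text{if $d$ has bit $\bar\imath$}
\end{array}
\]
In (7), $k':=\acc$ if $d=\sR_{\acc}^{\bar\imath}$, and $k':=k$ otherwise. The rules (6) are called \emph{guarded}.
\end{definition}

\begin{definition}[Moves]\label{def:moves}
A \emph{configuration} is a word $\#u\,\hole\,v$ with $u\in\Ls^*$ and $v\in\Rs^*$. There are two kinds of \emph{moves}.
\begin{itemize}
\item A rule $(c,b,a,d)$ gives a move between $\#u\,b\,\hole\,v$ and $\#u\,\hole\,a\,v$ if $\#u$ ends in $c$ and either $v$ begins with $d$, or $v$ is empty and the rule is not guarded. The move points in the direction of the rule, except that a move by (5) with empty $v$ points the opposite way.
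\item A \emph{creation move}, numbered (8), leads from $\#u\,\hole$ to $\#u\,\sN\,\hole$ if $\#u$ ends in $\#$ or in some $\sE_k^i$.
\end{itemize}
Let $\Conf$ be the set of configurations connected to $\#\hole$ by moves, ignoring their direction. The \emph{run} is the path that starts at $\#\hole$ and follows outgoing moves.
\end{definition}

The clause about empty $v$ reflects what the views will do: an unguarded view cannot distinguish the symbol $d$ from unvisited tape. In particular, (5) can be applied before a new end marker has been created. The guard on (6) makes this premature step a dead end.

\begin{lemma}\label{lem:shapes}
Every configuration in $\Conf$ has at most one outgoing move, and none ends in $\sL_k^i\,\hole$.
\end{lemma}

\begin{proof}
The table lists all moves at configurations of seven shapes. Indices are suppressed, $u$ is a word of $\sL$-symbols, and $v$ is a word of $\sR$-symbols.
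\begin{center}
\small
\begin{tabular}{|c|l|l|l|}
\hline
 & Shape & Outgoing moves & Incoming moves\\
\hline
a & $\#u\,\hole\,v\,\$$ & (1), (7) to a; (2) to g; (3) to b & (1), (7) from a; (4) from c; (6) from e\\
b & $\#\hole$ or $\#u\,\sE\,\hole$ & (8) to c & (3) from a; (5) from f\\
c & $\#\sN\,\hole$ or $\#u\,\sE\,\sN\,\hole$ & (4) to a or d & (8) from b\\
d & $\#u\,\sE\,\hole\,\$$ & (5) to e & (4) from c\\
e & $\#u\,\hole\,\sP\,\$$ & (6) to a & (5) from d\\
f & $\#u\,\hole\,\sP$ & (5) to b & none\\
g & $\#\yes\,\hole\,v\,\$$ & none & (2) from a\\
\hline
\end{tabular}
\end{center}
Each line is obtained by checking which rules can carry a neighbor of $\hole$ across it. Here we use that $\bot$ does not occur, so (3) and (4) apply only at the right end, and that no rule has a $\sP$-symbol as $d$, or has $\sN$ or $\yes$ as $c$. The shapes are thus closed under moves in both directions, and they cover $\Conf$. None of them ends in $\sL_k^i\,\hole$.

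Uniqueness of the outgoing move is immediate except for shape a. There, (7) requires that the two neighbors of $\hole$ do not share a bit, while (1), (2), and (3) require that they do. The latter three exclude each other because $F(\#,\acc)$ is undefined.
\end{proof}

\begin{lemma}\label{lem:run}
If the triangle system accepts, then the run reaches a configuration $\#\yes\,\hole\,v$. If it rejects, then $\Conf$ is finite and no member of $\Conf$ contains $\yes$.
\end{lemma}

\begin{proof}
We claim that if the first $t$ rows are defined and do not contain $\acc$, then the run reaches
\[
\#\,\hole\,\sR^i_{x_{t,1}}\cdots\sR^i_{x_{t,t}}\,\$^i\qquad\text{with } i=t\bmod 2 .
\]
For $t=0$, apply (8) and (4). From the displayed configuration, $t$ moves by (1) and one by (3) compute row $t+1$. The moves (8), (4), (5), (6) then replace the final $\sE_k^i\,\hole$ by $\sL_k^i\,\hole\,\$^{\bar\imath}$, and $t+1$ moves by (7) return to the left end. This proves the claim.

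If row $t+1$ ends in $\acc$, then the moves by (7) write only $\sR_{\acc}^{\bar\imath}$, and (2) applies afterward. If the system rejects, the run stops at the undefined entry, in a configuration $T$ of shape a.

In the latter case we use Post's argument for Thue systems~\cite{Pos47}. Outgoing moves are unique and $T$ has none. So if two configurations are joined by a move and one of them leads to $T$, then so does the other. Hence every member of $\Conf$ leads to $T$. No outgoing move shortens a configuration, so $\Conf$ is finite. A configuration of shape g has no outgoing move and differs from $T$, so it is not in $\Conf$.
\end{proof}

\section{From Accepting Runs to Determinacy}\label{sec:accept}

We now associate views and a query with the triangle system, and show that the views simulate its run.

\subsection{The Views}

Let $\mu:=|\Ls|+1$ and $N:=|\Ls|+|\Rs|+2$. We identify $\Ls$ with $\{1,\dots,\mu-1\}$ and $\Rs$ with $\{\mu+1,\dots,N-1\}$. The strong letters of our ordered signature are $f_0,\dots,f_{N-1}$, which form $\Lambda$, together with $f_\#$, $\omega$, and $\beta$. For a symbol $s\in\Ls\cup\Rs$ put
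\[
Z:=f_0\cdots f_{N-1},\qquad s^<:=f_0\cdots f_{s-1},\qquad s^>:=f_s\cdots f_{N-1},
\]
so that $Z=s^<s^>$. For a word $\sigma$ of strong letters, let $\widehat{\sigma}$ be a word of the same length made of distinct new weak letters, whose bases spell $\sigma$. Let $\widetilde{\sigma}$ be a second such word. No two of these words share a letter, and the signature contains only those needed below. By admissibility, every $\sigma$-walk is also a $\widehat\sigma$-walk and a $\widetilde\sigma$-walk. Define
\[
\begin{aligned}
\lambda_{c,b}&:=\widehat{c^<}\ \widehat{c^>b^<}\quad(c\in\Ls), &\qquad \lambda_{\#,b}&:=\widehat{f_\#\,b^<},\\
O&:=f_\#\,Z\,Z\,\omega, & W&:=\widehat{f_\#\,\yes^<}\ \yes^>Z .
\end{aligned}
\]

\begin{definition}[The Query and the Views]\label{def:views}
The query is $Q:=O^-\beta\,O$. The set $\V$ consists of:
\begin{itemize}
\item the \emph{rule views} $\view{\lambda_{c,b}}{b^>a^<}{\widehat{a^>d^<}\ \widehat{d^>}}$ for each unguarded rule $(c,b,a,d)$, and $\view{\lambda_{c,b}}{b^>a^<}{\widehat{a^>d^<}\ \widetilde{d^>}}$ for each guarded one;
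\item the \emph{creation views} $\view{\lambda_{c,\sN}}{\sN^>Z\,Z\,\omega}{\varepsilon}$, where $c$ is $\#$ or some $\sE_k^i$;
\item the \emph{outer views} $\beta$, \ $\view{\varepsilon}{O^-\beta}{W}$, \ and \ $\view{W^-}{\beta\,O}{\varepsilon}$;
\item the \emph{gap views} $\widehat\sigma$, for each hatted word occurring in the views above.
\end{itemize}
\end{definition}

The gap views make each hatted word independent of color. Such a word therefore only asks for a monochrome stretch, whichever color it has. The words $\widetilde\sigma$ are not views, which lets a guarded rule compare the colors of two stretches.

\begin{definition}[Tape and Track]
A \emph{tape} is a word $w=w_1\cdots w_m$ over $\Ls\cup\Rs\cup\{\hole\}$. The tape of a configuration $\#u\,\hole\,v$ is $u\,\hole\,v\,\hole$. The \emph{track} of $w$ is the word $f_\#Z^m$ with its letters colored as follows. Call the $j$-th copy of $Z$ \emph{zone} $j$, and call the place between $f_{s-1}$ and $f_s$ in a zone its \emph{point} $s$. The first letter is red, and the color changes exactly at point $w_j$ of zone $j$, for each $j$ with $w_j\neq\hole$.
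\end{definition}

\begin{example}
The tracks of $c\,b\,\hole\,d$ and $c\,\hole\,a\,d$ are shown below, with red stretches underlined:
\[
\underline{f_\#\,c^<}\;\; c^>b^<\;\; \underline{b^>a^<}\;\; \underline{a^>d^<}\;\; d^>
\qquad\text{and}\qquad
\underline{f_\#\,c^<}\;\; c^>b^<\;\; b^>a^<\;\; \underline{a^>d^<}\;\; d^> .
\]
They differ only in the color of $b^>a^<$, the middle word of the rule view.
\end{example}

\subsection{Simulating the Run}

\begin{lemma}\label{lem:simulate}
Suppose that the triangle system accepts. In an admissible colored database that respects $\V$, every vertex that starts an $O$-walk in one color starts a $W$-walk in the other.
\end{lemma}

\begin{proof}
By symmetry, let $s$ start a red $O$-walk. Say that a tape is \emph{realized} if some walk from $s$ spells its track, in the prescribed colors, and its last vertex has an outgoing $\omega$-edge in the color of its last letter. We show by induction that the tape of each configuration on the run is realized.

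\textbf{Base case.} The tape of $\#\hole$ is $\hole\hole$, and it is realized by the $O$-walk.

\textbf{Inductive step.} First consider a move by a rule $(c,b,a,d)$, which exchanges $b\,\hole$ and $\hole\,a$ in zones $j$ and $j+1$. Zone $j-1$ holds $c$, or else $j=1$ and $c=\#$. Zone $j+2$ holds $d$ or $\hole$. On the realizing walk, let $x$ be the vertex at point $b$ of zone $j$, and $y$ the vertex at point $a$ of zone $j+1$. The segment from $x$ to $y$ has a single color $\gamma$.

Each hatted word of the rule view corresponds to a monochrome stretch of the walk. It holds in the color of that stretch, and hence in both colors by the gap views. If the rule is guarded, then zones $j+1$ and $j+2$ hold $a$ and $d$ before the move. The color changes at both points, so the stretch $d^>$ has color $\gamma$. Thus $(x,y)$ is an answer to the rule view in color $\gamma$, and therefore also in the other color. This gives a $b^>a^<$-walk from $x$ to $y$ in the other color. Substituting it for the old segment realizes the next tape.

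Now consider a creation move from the tape $u\,\hole\hole$, and let $x$ be the vertex at point $\sN$ of zone $|u|+1$. The rest of the walk spells $\sN^>Z$ in a single color $\gamma$. By admissibility, its last vertex has loops for all of $f_0,\dots,f_{N-1}$ in color $\gamma$. So $x$ starts an $\sN^>ZZ\omega$-walk in that color, and the left word holds as before. The creation view gives such a walk in the other color, which realizes $u\,\sN\,\hole\hole$.

By Lemma~\ref{lem:run}, some tape beginning with $\yes\,\hole$ is realized. So $s$ starts a walk that spells $f_\#\yes^<$ in red and then $\yes^>Z$ in green. By the gap view $\widehat{f_\#\yes^<}$, the vertex $s$ starts a green $W$-walk.
\end{proof}

The outer views convert this into determinacy by the argument of Example~\ref{ex:zigzag}.

\begin{theorem}\label{thm:accept}
If the triangle system accepts, then $(\V,Q)$ has no admissible counterexample.
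\end{theorem}

\begin{proof}
Take an admissible colored database that respects $\V$. By symmetry, it suffices to show that a green answer $(p,q)$ to $Q$ is also a red one. Let $O(s,p)$, $\beta(s,t)$, and $O(t,q)$ hold in green. A vertex that starts an $O$-walk also starts a $W$-walk in the same color. Hence $(p,t)$ is a green, and therefore a red, answer to $\view{\varepsilon}{O^-\beta}{W}$. So there is a vertex $s'$ with $O(s',p)$ and $\beta(s',t)$ in red.

The view $\beta$ gives $\beta(s',t)$ in green, and by Lemma~\ref{lem:simulate} the vertex $s'$ starts a green $W$-walk. Hence $(s',q)$ is a green, and therefore a red, answer to $\view{W^-}{\beta O}{\varepsilon}$. Together with the red $O(s',p)$, this gives $Q(p,q)$ in red.
\end{proof}

\section{From Rejecting Runs to Finite Counterexamples}\label{sec:reject}

Suppose now that the triangle system rejects, so that $\Conf$ is finite by Lemma~\ref{lem:run}. We build a counterexample by gluing tracks together along common prefixes and suffixes. Two side effects of the views have to be accommodated. A rule view may recolor a segment of unvisited tape and so create two color changes at once; \emph{dead tapes} account for this. Views may also apply further out in the unvisited tape; this is absorbed by a vertex $\infty$ with loops in both colors.

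\subsection{The Database}

\begin{definition}[Live and Dead Tapes]
A \emph{live tape} is the tape of a configuration in $\Conf$. Its \emph{head zone} is the zone of its first $\hole$. A \emph{dead tape} is a word $u\,b\,a$ such that $\#u\,\hole\in\Conf$ and there is a rule $(c,b,a,d)$ in which $c$ is the last symbol of $\#u$. Its \emph{head zone} is the zone of $b$. In both cases the \emph{head point} is point $\mu$ of the head zone.
\end{definition}

For the rest of this section, ``tape'' means a live or dead tape. Note that the head zone is never the last zone.

\begin{definition}[The Database $M$]
We assign a vertex to every place in the track of every tape, including the two ends of the track:
\begin{itemize}
\item before the head point, the \emph{prefix vertex} named by the colored word up to that place;
\item at the head point, the \emph{head vertex} named by the tape itself;
\item after the head point, the \emph{suffix vertex} named by the colored word from that place on.
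\end{itemize}
Vertices of different kinds are distinct. The empty prefix is called $\rt$ and the empty suffix $\infty$. We add two further vertices $o$ and $\top$, and the following edges.
\begin{itemize}
\item[(E1)] Each letter of each track gives an edge, with that letter and color, from the vertex before it to the vertex after it.
\item[(E2)] The vertex $\infty$ has loops $f_0,\dots,f_{N-1}$ and an $\omega$-edge to $\top$, all in both colors. There is a green $f_\#$-edge from $o$ to $\infty$.
\item[(E3)] If a suffix vertex is named by a monochrome word $b^>$ with $b\in\Ls$, then it has an $f_b$-edge to $\infty$ in the other color. We call this edge an \emph{exit}.
\item[(E4)] There are $\beta$-edges $(o,o)$, $(o,\rt)$, and $(\rt,o)$, in both colors.
\item[(E5)] For each $\widehat\sigma$, and each $x,y$ joined by a monochrome $\sigma$-walk, we add a path from $x$ to $y$ that spells $\widehat\sigma$ in both colors and has new inner vertices. We do the same for each $\widetilde\sigma$, but only if $y\ne\infty$.
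\item[(E6)] Each edge with a strong letter also carries, in the same color, the weak letters with that base.
\end{itemize}
\end{definition}

The colored database $M$ is finite and admissible. The next two lemmas describe its walks.

\begin{lemma}\label{lem:walks}
Let $\pi$ be a forward walk, in any colors, over the letters $f_\#,f_0,\dots,f_{N-1}$, which starts neither at $o$ nor at $\infty$. Then $\pi$ follows the track of a single tape until it ends, reaches $\infty$, or takes an exit. If it takes an exit other than as its first edge, then it changes color there, at a point $b\in\Ls$ of the last zone.
\end{lemma}

\begin{proof}
Along (E1)-edges, a walk visits first prefix vertices, then at most one head vertex, and then suffix vertices. It cannot pass from a prefix vertex to a suffix vertex directly. The name of a prefix or head vertex determines the edge that enters it, and the name of a head or suffix vertex determines the (E1)-edge that leaves it. So if $\pi$ visits a head vertex, it follows the track of that tape. Otherwise, choose any tape whose track contains the last prefix vertex of $\pi$ or, if there is none, its first vertex.

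An exit starts at a point $b\in\Ls$ of the last zone, from which the rest of the track is monochrome. This is impossible in a dead tape, whose last zone changes color at a point of $\Rs$. In a live tape the whole last zone is monochrome, so the edge before the exit and the exit have different colors.
\end{proof}

\begin{lemma}\label{lem:gaps}
In $M$, $\widehat\sigma(x,y)$ holds in a given color iff there is a monochrome $\sigma$-walk of either color from $x$ to $y$. The same is true of $\widetilde\sigma(x,y)$ if $y\neq\infty$. Finally, $\widetilde\sigma(x,\infty)$ holds in a given color iff $\sigma(x,\infty)$ holds in that color.
\end{lemma}

\begin{proof}
The letters of $\widehat\sigma$ are distinct and occur in no other hatted word, and the inner vertices of a path added in (E5) meet no other edges. So a $\widehat\sigma$-walk either is one such path in its entirety, or consists of edges from (E6). The same applies to $\widetilde\sigma$, and the claims follow from (E5).
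\end{proof}

In particular, $M$ respects the gap views, and the vertices at which a $\lambda_{c,b}$-walk ends are the same in both colors.

\subsection{Verifying the Views}

\begin{lemma}\label{lem:rules}
$M$ respects the rule views and the creation views.
\end{lemma}

\begin{proof}
Let $(x,y)$ be an answer in color $\gamma$ to such a view, with left word $\lambda_{c,b}$. For a creation view we have $b=\sN$. The left word is independent of color, so it remains to find the middle and right words in the other color.

Using Lemma~\ref{lem:gaps}, replace the weak words by the corresponding monochrome walks, and drop the final $\omega$-edge in the case of a creation view. We obtain a forward walk $\pi$ through $x$, over strong letters. Up to $x$ it spells $c^<c^>b^<$, or $f_\#b^<$ if $c=\#$. It can change color only at the indicated points $c$ and $b$ and, for a rule view, $a$ and $d$. For a creation view, $\pi$ ends at $\infty$ and $y=\top$.

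If $x=\infty$, then (E2) provides the middle and right words in both colors. Otherwise, by Lemma~\ref{lem:walks}, $\pi$ follows the track of a tape $w=w_1\cdots w_m$, and $x$ is at point $b$ of some zone $j$.

Suppose that $j=m$. The middle word begins with a monochrome $b^>$-walk from $x$. This walk either starts with an exit or follows the track to $\infty$, since a later exit would change the color. In both cases $x$ has an exit. So $b^>$ leads from $x$ to $\infty$ in both colors, and (E2) again provides the rest.

From now on let $j<m$. After $x$, the walk $\pi$ does not change color at any point of $\Ls$, so it takes no exit. Hence its color changes in the zones that it crosses are exactly those of the track. In particular $w_j\in\{b,\hole\}$, and either $j=1$ and $c=\#$, or $w_{j-1}\in\{c,\hole\}$. We cannot have $w_{j-1}=\hole$, since in a tape $\hole$ is followed only by a right symbol or by the last zone. So, writing $u:=w_1\cdots w_{j-1}$, the word $\#u$ ends in $c$.

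\textbf{Creation views.} The track is monochrome from $x$ to its end, so $w_{j+1}=\dots=w_m=\hole$. Thus $w$ is live, and it is either $u\,\hole\hole$ or $u\,\sN\,\hole\hole$. The corresponding configurations are joined by a creation move, so both tapes are live. Their tracks agree up to $x$, which precedes both head points, so $x$ is the same vertex on both. From $x$ on they are monochrome, have opposite colors, and spell prefixes of $\sN^>ZZ$. The edges (E2) complete both to the middle word.

\textbf{Rule views.} Here $w_{j+1}\in\{a,\hole\}$. Let $w'$ arise from $w$ by changing $w_jw_{j+1}$ according to
\[
b\,\hole\ \leftrightarrow\ \hole\,a,\qquad\qquad \hole\hole\ \leftrightarrow\ b\,a .
\]
We show that $w'$ is a tape, and that the right word holds at $y$ in both colors. There are three cases.
\begin{itemize}
\item[(i)] $w_jw_{j+1}$ is $\hole\hole$ or $b\,a$. Then $j+1=m$, and $w$ is the live tape $u\,\hole\hole$ or the dead tape $u\,b\,a$. By the definition of dead tapes, each of these is a tape if the other is. The first part $\widehat{a^>d^<}$ of the right word is independent of color and ends at $\infty$, where the second part holds in both colors.

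\item[(ii)] $w$ is $u\,b\,\hole\,v\,\hole$ or $u\,\hole\,a\,v\,\hole$, and $v$ is non-empty or the rule is unguarded. Since $w_{j+2}\in\{d,\hole\}$, the word $v$ begins with $d$ or is empty. So the rule gives a move between the configurations of $w$ and $w'$, and $w'$ is live. The right word is independent of color by Lemma~\ref{lem:gaps}. For a guarded rule this uses that zone $j+2$ is not the last zone, so that $\widetilde{d^>}$ does not end at $\infty$.

\item[(iii)] $w$ is $u\,b\,\hole\hole$ or $u\,\hole\,a\,\hole$, and the rule is guarded. Then $\widetilde{d^>}$ ends at $\infty$, so by Lemma~\ref{lem:gaps} the stretch $d^>$ of $\pi$ has color $\gamma$. Zone $j+2$ has no color change, so the stretch $a^>d^<$ has color $\gamma$ too. There is thus no color change at $y$, and $w=u\,b\,\hole\hole$. But $b$ is some $\sL_k^i$ in a guarded rule, contradicting Lemma~\ref{lem:shapes}. This case does not occur.
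\end{itemize}
In cases (i) and (ii), the head zones of $w$ and $w'$ are among $j$ and $j+1$. As $b<\mu<a$, both head points lie strictly between $x$ and $y$. The two tracks differ only in the color of the segment between these places. Hence $x$ is the same prefix vertex on both tracks, and $y$ is the same suffix vertex. The track of $w'$ now supplies the middle word from $x$ to $y$ in the other color.
\end{proof}

\begin{lemma}\label{lem:outer}
$M$ respects the outer views, but does not respect $Q$.
\end{lemma}

\begin{proof}
Only $o$ and $\rt$ have outgoing $f_\#$-edges, and these are green at $o$ and red at $\rt$. By (E2) and the live tape $\hole\hole$, the only green answer to $O$ is $(o,\top)$ and the only red answer is $(\rt,\top)$.

By Lemma~\ref{lem:gaps} and (E2), the vertex $o$ starts a $W$-walk in both colors. We claim that $\rt$ starts no green $W$-walk. Otherwise some walk from $\rt$ spells $f_\#\yes^<$ in red and then $\yes^>Z$ in green. Its only color change is in zone $1$, which is never the last zone. By Lemma~\ref{lem:walks}, it follows the track of a tape that begins with $\yes\,\hole$. This tape is live, which contradicts Lemma~\ref{lem:run}.

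The answers can now be read off from (E4). In each color, the only answer to $\view{\varepsilon}{O^-\beta}{W}$ is $(\top,o)$, and the only answer to $\view{W^-}{\beta O}{\varepsilon}$ is $(o,\top)$. The view $\beta$ is respected by definition. The edge $\beta(o,o)$ makes $(\top,\top)$ a green answer to $Q$. There is no red answer, since $\beta(\rt,\rt)$ does not hold.
\end{proof}

We can now combine the two directions. As in~\cite{GMO19}, recursive inseparability covers the finite and unrestricted problems at once.

\begin{theorem}\label{thm:main}
Consider pairs consisting of a finite set of path views and a path query, over a single binary relation. No decidable set contains all pairs in which the views determine the query and no pair that has a finite counterexample. In particular, determinacy and finite determinacy are both undecidable for binary acyclic conjunctive views.
\end{theorem}

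\begin{proof}
From a triangle system, compute $(\V,Q)$ as in Definition~\ref{def:views}, and then $(\V^*,Q^*)$ as in Lemma~\ref{lem:labels}. If the system accepts, then $\V^*$ determines $Q^*$ by Theorem~\ref{thm:accept}. If it rejects, then $M$ is a finite admissible counterexample for $(\V,Q)$ by Lemmas~\ref{lem:gaps}, \ref{lem:rules}, and~\ref{lem:outer}, so $(\V^*,Q^*)$ has a finite counterexample. A decidable set as in the statement would therefore contradict Lemma~\ref{lem:triangle}. Finally, the determined pairs and the finitely determined pairs each form a set with the stated separation property, so neither set is decidable.
\end{proof}

\begin{corollary}\label{cor:differ}
There is a set of path views over a single binary relation that finitely determines some path query without determining it.
\end{corollary}

\begin{proof}
Determinacy is a first-order consequence and hence recursively enumerable. The existence of a finite counterexample is recursively enumerable as well. If the two notions of determinacy coincided on these pairs, they would be decidable.
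\end{proof}

\section{Plain Views}\label{sec:plain}

We now show that the left and right words are essential to Theorem~\ref{thm:main}. Let $\V$ be a set of plain views over any signature, and let $q=q_1\cdots q_n$ be a path query. Write $q[i,j]:=q_{i+1}\cdots q_j$.

\begin{definition}[Factor Graph]
The \emph{factor graph} of $(\V,q)$ is the undirected graph on $\{0,\dots,n\}$ in which $i<j$ are adjacent iff $q[i,j]\in\V$ or $q[i,j]^-\in\V$.
\end{definition}

For directed paths, Afrati~\cite{Afr11} proved that determinacy amounts to $0$ and $n$ being connected in this graph. The first lemma below is the same argument as in the directed case. The second must also deal with views that fold back and forth along $q$, which the factor graph ignores.

\begin{lemma}\label{lem:connected}
If $0$ and $n$ are connected in the factor graph, then $\V$ determines $q$.
\end{lemma}

\begin{proof}
Let $q(x,y)$ hold in green in a colored database that respects $\V$. Call $i$ \emph{good} if there is a vertex $z$ with $q[0,i](x,z)$ in red and $q[i,n](z,y)$ in green. Clearly $0$ is good. Let $i$ be good and adjacent to $j$. If $i<j$, recolor the initial segment $q[i,j]$ of the green walk, using the corresponding view. If $j<i$, recolor the final segment $q[j,i]$ of the red walk. In both cases $j$ is good. Hence $n$ is good, so $q(x,y)$ holds in red. The converse direction is symmetric.
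\end{proof}

\begin{lemma}\label{lem:disconnected}
If $0$ and $n$ are not connected in the factor graph, then $(\V,q)$ has a counterexample with $4(n+1)$ vertices.
\end{lemma}

\begin{proof}
Let $\chi(i):=0$ if $i$ is connected to $0$, and $\chi(i):=1$ otherwise. The domain is $\{0,\dots,n\}\times\{0,1,S,T\}$. We call the first coordinate the \emph{level}, and call a vertex \emph{main} if its second coordinate is $0$ or $1$. For $1\le i\le n$, draw a $q_i$-step (a forward or backward edge, as $q_i$ dictates) from $(i-1,\alpha)$ to $(i,\alpha')$
\begin{itemize}
\item in both colors, if $\alpha=S$ or $\alpha'=T$;
\item in green, if both vertices are main and $\alpha'=\alpha$;
\item in red, if both vertices are main and $\alpha'\equiv\alpha+\chi(i-1)+\chi(i) \pmod 2$.
\end{itemize}
In either color, a main vertex has exactly one main neighbor on each adjacent level. Its edges to vertices that are not main depend neither on the color nor on its second coordinate.

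Given a monochrome $\sigma$-walk with $\sigma\in\V$, we find a $\sigma$-walk with the same ends in the other color.
\begin{itemize}
\item[(i)] Suppose that the walk visits a vertex that is not main. Then each maximal stretch of main vertices contains at most one end of the walk. Redraw each such stretch in the other color through the same levels, keeping that end fixed if it is present. The edges to the neighboring vertices still exist.
\item[(ii)] Suppose that all vertices are main and the level has a local maximum or minimum at an inner vertex, say on level $i$. Replace this vertex by $(i,T)$ or $(i,S)$, respectively, and apply (i).
\item[(iii)] Otherwise the walk passes monotonically through main vertices between some levels $i<j$. Then $\sigma$ is $q[i,j]$ or its inverse, so $\chi(i)=\chi(j)$. The main walks of the two colors through these levels therefore connect the same pairs.
\end{itemize}
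Thus $\V$ is respected. There is a green $q$-walk from $(0,0)$ to $(n,0)$. A red one would have to rise at every step. It could then neither enter an $S$-vertex nor return from a $T$-vertex to a main vertex, so all its vertices would be main. But such a walk ends at $(n,\chi(0)+\chi(n))=(n,1)$.
\end{proof}

The two lemmas give the following.

\begin{theorem}\label{thm:plain}
A set of plain views determines a path query $q_1\cdots q_n$ iff it finitely determines it, iff $0$ and $n$ are connected in the factor graph. This is decidable in polynomial time.
\end{theorem}

\section{Concluding Remarks}\label{sec:conclusion}

Together with the decidability result of~\cite{NSV10}, Theorem~\ref{thm:main} classifies conjunctive query determinacy by the number of free variables of the views: the problem is decidable for one and undecidable for two or more. Neither acyclicity nor a restriction to unlabeled graphs changes this. Corollary~\ref{cor:differ} also shows that the gap between finite and unrestricted determinacy, first exhibited in~\cite{GM16}, already occurs for path views, whereas Theorem~\ref{thm:plain} shows that it disappears for plain ones.

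Two features of the construction suggest further questions. First, edges in both directions are used in Lemma~\ref{lem:labels}, where they provide the weak letters and the loops from which the tape is drawn. We do not know whether determinacy is decidable when the query and the bodies of the path views are all directed paths over a labeled signature. Second, our views depend on the machine being simulated. We leave open whether there is one fixed set of binary views for which it is undecidable which queries it determines.

\begin{thebibliography}{99}

\bibitem{Afr11}
F.~N. Afrati.
Determinacy and query rewriting for conjunctive queries and views.
\emph{Theoretical Computer Science} 412(11):1005--1021, 2011.

\bibitem{BDJN15}
J.~Bul\'in, D.~Deli\'c, M.~Jackson, and T.~Niven.
A finer reduction of constraint problems to digraphs.
\emph{Logical Methods in Computer Science} 11(4:18):1--33, 2015.

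\bibitem{GMO19}
G.~G{\l}uch, J.~Marcinkowski, and P.~Ostropolski-Nalewaja.
The first order truth behind undecidability of regular path queries determinacy.
In \emph{Proc.\ ICDT 2019}, LIPIcs 127, 15:1--15:18, 2019.

\bibitem{GM15}
T.~Gogacz and J.~Marcinkowski.
The hunt for a red spider: Conjunctive query determinacy is undecidable.
In \emph{Proc.\ LICS 2015}. arXiv:1501.01817.

\bibitem{GM16}
T.~Gogacz and J.~Marcinkowski.
Red spider meets a rainworm: Conjunctive query finite determinacy is undecidable.
In \emph{Proc.\ PODS 2016}.

\bibitem{Mar20}
J.~Marcinkowski.
What makes a variant of query determinacy (un)decidable?
In \emph{Proc.\ ICDT 2020}, LIPIcs 155, 2:1--2:20, 2020.

\bibitem{NSV10}
A.~Nash, L.~Segoufin, and V.~Vianu.
Views and queries: Determinacy and rewriting.
\emph{ACM Transactions on Database Systems} 35(3), 2010.

\bibitem{Pas11}
D.~Pasail\u{a}.
Conjunctive queries determinacy and rewriting.
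In \emph{Proc.\ ICDT 2011}.

\bibitem{Pos47}
E.~L. Post.
Recursive unsolvability of a problem of Thue.
\emph{Journal of Symbolic Logic} 12(1):1--11, 1947.

\bibitem{Rog67}
H.~Rogers, Jr.
\emph{Theory of Recursive Functions and Effective Computability}.
McGraw-Hill, 1967.

\bibitem{SV05}
L.~Segoufin and V.~Vianu.
Views and queries: Determinacy and rewriting.
In \emph{Proc.\ PODS 2005}.

\end{thebibliography}

\end{document}
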